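\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm, centering]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Hac}{\mathcal{H}_{\mathrm{ac}}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Theorem}
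\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title[Absorption at a point singularity]{Absorption at a point singularity: sharp thresholds for asymptotic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P25, 81U05; Secondary 34L25, 47A40}
\keywords{Schr\"odinger operators; singular potentials; asymptotic completeness; local absorption}

\begin{document}

\begin{abstract}
A compactly supported potential on $\RR^d$, $d \geq 3$, which is singular at one point may absorb a scattered particle, even if the Hamiltonian is essentially self-adjoint. We find all constants $c$ for which this can happen under the bound $|V(x)| \leq c|x|^{-2}$. We also prove that $2d/(d-2)$ is the critical order of the singularity for absorption to persist on a set of coupling constants of positive measure.
\end{abstract}

\maketitle

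\section{Introduction}
Let $d \geq 3$ and $\RR^d_* = \RR^d \setminus \{0\}$. A measurable function $V : \RR^d_* \to \RR$ is an \emph{admissible potential} if it is locally bounded on $\RR^d_*$ and vanishes for $|x| \geq 1$. Nothing is assumed about its behavior at the origin. With such a potential we associate the symmetric operator in $\calH = L^2(\RR^d)$ given by
\[
	\dot H_V u = -\Delta u + V u, \qquad \Dom(\dot H_V) = C_c^\infty(\RR^d_*).
\]
It commutes with complex conjugation, so it has self-adjoint extensions, which we call \emph{realizations}. Let $H_0$ be the free Laplacian. For every realization $H$ the \emph{wave operators}
\[
	\Omega_\pm = \operatorname*{s-lim}_{t \to \pm\infty} e^{itH} e^{-itH_0}
\]
exist (see \cite{KS}). They are isometries intertwining $H_0$ and $H$. Set $S = \Omega_+^* \Omega_-$. We say that $H$ is \emph{complete} if
\[
	\Ran \Omega_+ = \Ran \Omega_- = \Hac(H),
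\]
in which case $S$ is unitary. We say that $H$ is \emph{absorbing} if for every non-empty open interval $I \subset (0,\infty)$ there is $\phi \in \ind_I(H_0)\calH$ with $\|S\phi\| < \|\phi\|$. Our goal is to determine how singular $V$ has to be for completeness to fail.

Many strong singularities are harmless. This is so for positive ones (see \cite{DS, CG}), for large classes of central ones (see \cite{AG}), and for certain rapidly oscillating ones (see \cite{BC}). However, in 1975 Pearson \cite{P1} constructed a central potential for which $S$ is not unitary (see also \cite[Section XI.4]{RS3}). The missing part of the wave packet converges to the origin as $t \to +\infty$. The general theory of this \emph{local absorption} was developed in \cite{P2, CG}.

Pearson's potential consists of narrow barriers and wells of finely adjusted heights, and it leaves two questions. What is the weakest singularity which can absorb? Is the adjustment necessary, that is, does $gV$ give a complete operator for almost every coupling constant $g$? To our knowledge neither has been answered. The closest results we know are the following. Duyckaerts \cite{Du} showed that a pole of order $|x|^{-2}\log^2|x|$ can destroy the Strichartz and smoothing estimates, but his potential is positive and does not absorb. For the Dirac operator, Pearson \cite{P3} obtained absorption along a sequence of coupling constants.

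Our first result answers the first question. Consider the condition
\begin{equation}
	\label{eq:1}
	c < \frac34 \quad\text{if } d = 3, \qquad\qquad c \leq \frac{(d-2)^2}{4} \quad\text{if } d \geq 4.
\end{equation}
\begin{maintheorem}
	\label{thm:A}
	Let $c > 0$. If \eqref{eq:1} holds, then for every admissible $V$ with $|V(x)| \leq c|x|^{-2}$ all realizations of $\dot H_V$ are complete. If \eqref{eq:1} fails, then there is a central admissible $V \in C^\infty(\RR^d_*)$ with $|V(x)| \leq c|x|^{-2}$ such that $\dot H_V$ is non-negative and essentially self-adjoint, and its closure is absorbing. For $d \geq 4$ one can take $V \leq 0$.
\end{maintheorem}
In particular, completeness can fail for a compactly supported potential in the weak space $L^{d/2,\infty}$. Notice that the critical constant permits absorption if $d = 3$, but not if $d \geq 4$.

The first half of Theorem \ref{thm:A} follows from the inequalities of Hardy and Rellich, see Theorem \ref{thm:1}. The main point is the second half, see Theorem \ref{thm:2}. We prescribe a positive solution at energy zero, which turns the radial equation into the equation of a Krein string (cf. \cite{KK}). Then we arrange that the length and the mass of the $n$th piece of the string are equal and of order $1/n$. Waves travel along such a string as along a homogeneous half-line.

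The answer to the second question involves a different exponent, equal to $6$ in dimension three.
\begin{maintheorem}
	\label{thm:B}
	Let $V$ be admissible.
	\begin{enumerate}[\rm (i)]
		\item Suppose that $|V(x)| \leq C|x|^{-p}$ for some $p < 2d/(d-2)$. Then for almost every $g \in \RR$ the following holds: if the deficiency indices of $\dot H_{gV}$ are finite, for instance zero, then all its realizations are complete.
		\item Suppose that $V$ is central. Then for almost every $g \in \RR$ all rotation invariant realizations of $\dot H_{gV}$ are complete.
	\end{enumerate}
\end{maintheorem}
\begin{maintheorem}
	\label{thm:C}
	Let $p > 2d/(d-2)$. There is an admissible $V \in C^\infty(\RR^d_*)$ with $|V(x)| \leq C|x|^{-p}$ such that for every $g > 0$ the operator $\dot H_{gV}$ is essentially self-adjoint and its closure is absorbing.
\end{maintheorem}
Thus absorption needs no adjustment of the coupling constant once the singularity is strong enough and spherical symmetry is given up. We do not decide the borderline case $p = 2d/(d-2)$. For $p = 2$ the deficiency indices are always finite, see Proposition \ref{prop:2}. Theorem \ref{thm:B}(ii) may be known to specialists. We include it because it shows that the potential in Theorem \ref{thm:C} cannot be central.

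To prove Theorem \ref{thm:B} we regard $-1/g$ as the spectral parameter of a Birman--Schwinger operator, which is now unbounded, and we apply the theorem of Birman and Entina \cite{BE} on boundary values of resolvents. The potential in Theorem \ref{thm:C} is a narrow valley of infinite length, coiled densely around the origin. The idea of coiling a half-line into a bounded set was used by Simon \cite{Si} for the Neumann Laplacian. Additional scattering channels carried by a transverse ground state appear in Yafaev's examples \cite{Y1} with slow anisotropic decay at infinity. Here the particle accelerates as the valley narrows, and the exponent $2d/(d-2)$ arises from the requirement that its travel time be infinite.

Section \ref{sec:2} contains one criterion for completeness and one for absorption. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5}, respectively.

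\section{Wave operators}
\label{sec:2}
We write $B_R = \{|x| < R\}$ and $r = |x|$. The relation $f \asymp f'$ means that $f/f'$ lies between two positive constants. The spectral measure of a realization $H$ is denoted by $E$. We fix a smooth function $J$ with $0 \leq J \leq 1$, which vanishes on $B_2$ and equals $1$ outside $B_3$.

The domain of $\dot H_V^*$ consists of all $u \in \calH$ for which the distribution $-\Delta u + Vu$ on $\RR^d_*$ belongs to $\calH$. By elliptic regularity, its graph norm dominates the norm of $W^{2,2}(\{|x| > \epsilon\})$ for each $\epsilon > 0$. Conversely, functions from $W^{2,2}(\RR^d)$ which vanish near the origin belong to the domain of every realization.

\subsection{Local compactness}
A subspace of $\Dom(\dot H_V^*)$ is \emph{locally compact} if restriction to $B_3$ maps it, with the graph norm, compactly into $L^2(B_3)$. This property is preserved under taking the graph closure and under adding finitely many dimensions. The next lemma is of a well-known type (cf. \cite{P2, CG}).
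\begin{lemma}
	\label{lem:1}
	Let $P$ be an orthogonal projection commuting with a realization $H$. If $P \Dom(H)$ is locally compact, then $P\Hac(H) \subset \Ran\Omega_+ \cap \Ran\Omega_-$.
\end{lemma}
\begin{proof}
	On $\Dom(H)$ we have $H_0 J - JH = -[\Delta, J]$. Hence for non-real $z$ the operator
	\[
		(H_0 - z)^{-1} J - J (H-z)^{-1} = (H_0 - z)^{-1} [\Delta, J] (H-z)^{-1}
	\]
	is compact. By the Stone--Weierstrass theorem, so is $\eta(H_0)J - J\eta(H)$ for each $\eta \in C_c^\infty(\RR)$.

	Pearson's trace theorem \cite[Theorem XI.7]{RS3} says that if $J'$ is bounded and $H_0J' - J'H$ is of trace class, then $e^{itH_0}J'e^{-itH}\psi$ converges as $t \to \pm\infty$ for all $\psi \in \Hac(H)$. It applies to $J' = \eta(H_0)J\eta(H)$, because $\eta(H_0)[\Delta,J]$ is of trace class. Let $\psi \in P\Hac(H)$ satisfy $\psi = \eta(H)\psi$. Then
	\[
		(J' - \Id)e^{-itH}\psi = \big(\eta(H_0)J - J\eta(H) - (1-J)\eta(H)P\big) e^{-itH}\psi.
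	\]
	The operator in parentheses is compact and $e^{-itH}\psi \to 0$ weakly, so this vector tends to zero. Thus $e^{itH_0}e^{-itH}\psi$ converges, that is $\psi \in \Ran\Omega_\pm$. Such vectors $\psi$ are dense in $P\Hac(H)$.
\end{proof}

\subsection{A criterion for absorption}
We first show that at positive energies there are no states decoupled from infinity.
\begin{lemma}
	\label{lem:2}
	For every realization, $\Ran\Omega_+ + \Ran\Omega_-$ is dense in $E((0,\infty))\calH$.
\end{lemma}
\begin{proof}
	Let $\varphi = \varphi_0(r) Y(x/r)$, where $\varphi_0 \in C_c^\infty(1,\infty)$ and $Y$ is a spherical harmonic. For $\lambda > 0$ let $v_\lambda = v(r,\lambda)Y(x/r)$ be the solution of $(\lambda + \Delta)v_\lambda = \varphi$ which vanishes for $r \leq 1$. For large $r$ the function $r^{(d-2)/2}v(r,\lambda)$ is a combination of two Hankel functions of $\sqrt\lambda r$, with coefficients smooth in $\lambda$. Given $\eta \in C_c^\infty(0,\infty)$, set
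	\[
		\Phi(t) = \int \eta(\lambda)e^{-i\lambda t}v_\lambda \ud\lambda, \qquad \hat\eta(t) = \int \eta(\lambda)e^{-i\lambda t} \ud\lambda.
	\]
	By the asymptotic expansions of the Hankel functions and integration by parts in $\lambda$, $\Phi$ is a smooth map into the Schwartz space. Since $\Phi(t)$ vanishes on $B_1$,
	\[
		(i\partial_t - H)\Phi = (i\partial_t - H_0)\Phi = \hat\eta(t)\varphi.
	\]
	As $\hat\eta$ is integrable, the limits $\phi_\pm = \lim_{t\to\pm\infty} e^{itH_0}\Phi(t)$ exist, and
	\[
		\Omega_+\phi_+ - \Omega_-\phi_- = \int_\RR \partial_t\big(e^{itH}\Phi(t)\big) \ud t = -2\pi i\, \eta(H)\varphi.
	\]
	Now let $\psi \in E((0,\infty))\calH$ be orthogonal to both ranges. By the last formula, $\eta(H)\psi$ vanishes outside $B_1$ for every $\eta \in C_c^\infty(0,\infty)$. Hence $w(s,\cdot) = e^{s\sqrt H}\eta(H)\psi$ solves $(\partial_s^2 + \Delta)w = Vw$ in the connected set $\RR \times \RR^d_*$ and vanishes for $|x| > 1$. By unique continuation for locally bounded potentials (see \cite[Theorem XIII.63]{RS4}), $w = 0$. Since $\eta$ is arbitrary, $\psi = 0$.
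\end{proof}

\begin{proposition}
	\label{prop:1}
	Let $H$ be a realization. Suppose that each $\lambda_0 > 0$ is the center of a disc on which there are holomorphic $\calH$-valued functions $F_1, F_2$ satisfying, for some $c_1 > 0$,
	\begin{equation}
		\label{eq:2}
		\sum_{j=1}^2 \big\|\ind_{B_1}(H-z)^{-1}F_j(z)\big\|^2 \geq \frac{c_1}{\Im z} \qquad\text{whenever } 0 < \Im z < c_1.
	\end{equation}
	Then $H$ is absorbing.
\end{proposition}
\begin{proof}
	Assume that $S$ is isometric on $\ind_I(H_0)\calH$ for a non-empty open interval $I \subset (0,\infty)$. Then $E(I)\Ran\Omega_- \subset \Ran\Omega_+$, so $E(I)\calH \subset \Ran\Omega_+$ by Lemma \ref{lem:2}. Consequently,
	\begin{equation}
		\label{eq:3}
		\lim_{t\to+\infty} \big\|\ind_{B_1}e^{-itH}E(I)f\big\| = 0, \qquad f \in \calH.
	\end{equation}
	Choose $K = [\lambda_0-\delta,\lambda_0+\delta] \subset I$ with $2\delta$ smaller than the radius of the disc centered at $\lambda_0$. By Plancherel's theorem,
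	\[
		N_\epsilon(f)^2 := \epsilon\int_K \big\|\ind_{B_1}(H-\lambda-i\epsilon)^{-1}f\big\|^2 \ud\lambda
		\leq 2\pi\epsilon\int_0^\infty e^{-2\epsilon t}\big\|\ind_{B_1}e^{-itH}f\big\|^2 \ud t \leq \pi\|f\|^2.
	\]
	Moreover, $N_\epsilon(f) \to 0$ as $\epsilon \downarrow 0$. For $E(I)f$ this follows from \eqref{eq:3}, and on $f - E(I)f$ the resolvent is uniformly bounded.

	Write $F_j(z) = \sum_n f_{j,n}(z-\lambda_0)^n$, so that $\sum_n (2\delta)^n\|f_{j,n}\| < \infty$. For small $\epsilon$, \eqref{eq:2} and Minkowski's inequality give
	\[
		\sqrt{2\delta c_1} \leq \sum_{j,n} (2\delta)^n N_\epsilon(f_{j,n}).
	\]
	By dominated convergence the right-hand side tends to zero, which is a contradiction.
\end{proof}

\section{Potentials of inverse-square size}
\label{sec:3}
Set $\nu_\ell = \ell + (d-2)/2$. On functions whose angular part is a spherical harmonic of degree $\ell$ we have
\begin{equation}
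	\label{eq:4}
	r^2\Delta = (r\partial_r + \nu_0)^2 - \nu_\ell^2.
\end{equation}

\subsection{The case of completeness}
We recall the weighted Rellich inequality (see, e.g. \cite{CM}). If $\beta \in \RR$, $v \in W^{2,2}_{\mathrm{loc}}(\RR^d_*)$ and $r^\beta v \in \calH$, then
\begin{equation}
	\label{eq:5}
	m_\beta \|r^\beta v\| \leq \|r^{\beta+2}\Delta v\|, \qquad\text{where}\quad m_\beta = \min_{\ell \geq 0}\big|\nu_\ell^2 - (\beta+1)^2\big|.
\end{equation}
Indeed, the substitution $v = r^{-\beta-d/2}w(\log r, x/r)$ turns \eqref{eq:4} into the Fourier multiplier on $L^2(\RR)$ with symbol $(i\xi-\beta-1-\nu_\ell)(i\xi-\beta-1+\nu_\ell)$, whose modulus is at least $m_\beta$. If $\beta + 1 = \nu_\ell + \frac12$, then $m_\beta \geq \nu_\ell$, so $m_\beta$ takes arbitrarily large values.

\begin{proposition}
	\label{prop:2}
	If $V$ is admissible and $|V| \leq c r^{-2}$ for some $c > 0$, then $\dot H_V$ has finite deficiency indices.
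\end{proposition}
\begin{proof}
	Let $\dot H_V^* u = iu$, $\chi = 1-J$ and $U = \{2 < r < 3\}$. Choose $\beta \geq 0$ with $m_\beta \geq c + 10$. We have
	\[
		\Delta(\chi u) = (V - i)\chi u - [\Delta,J]u, \qquad (H_0 - i)Ju = -[\Delta,J]u,
	\]
	and $r^2|V-i| \leq c+9$ on the support of $\chi$. Hence \eqref{eq:5} yields
	\[
		\|r^\beta\chi u\| + \|Ju\| \leq C\|u\|_{W^{1,2}(U)}.
	\]
	So $u$ is determined by its restriction to $U$, and interior regularity gives $\|u\|_{W^{2,2}(U)} \leq C\|u\|_{W^{1,2}(U)}$. The embedding of $W^{2,2}(U)$ into $W^{1,2}(U)$ is compact, thus the space of such $u$ is finite-dimensional. The two deficiency indices are equal.
\end{proof}

\begin{theorem}
	\label{thm:1}
	Suppose that $V$ is admissible, $|V| \leq cr^{-2}$, and \eqref{eq:1} holds. Then all realizations of $\dot H_V$ are complete.
\end{theorem}
\begin{proof}
	By Proposition \ref{prop:2} and Lemma \ref{lem:1} it suffices to show that $C_c^\infty(\RR^d_*)$ is locally compact. Let $u \in C_c^\infty(\RR^d_*)$. If $d = 3$, then $m_{-2} = \frac34$. Thus $\|\dot H_V u\| \geq (1 - \frac43 c)\|\Delta u\|$, and we are done.

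	If $d \geq 4$, then $c \leq \nu_0^2$. Regard $w = r^{\nu_0}u$ as a function of $r$ with values in $L^2$ of the unit sphere. Integration by parts gives
	\[
		\langle \dot H_V u, u\rangle \geq \int \Big(|\partial_r u|^2 - \frac{\nu_0^2}{r^2}|u|^2\Big) \ud x = \int_0^\infty \|w'(r)\|^2 r \ud r,
		\qquad \|u\|^2 = \int_0^\infty \|w(r)\|^2 r \ud r.
	\]
	For $r < 1 < r' < 2$ it follows that $\|w(r)\|^2 \leq 2\|w(r')\|^2 + 2\log(2/r)\langle\dot H_V u,u\rangle$. Integrating in $r'$ and $r$, we obtain
	\[
		\int_{B_\epsilon}|u|^2 \ud x \leq C\epsilon^2\log(2/\epsilon)\big(\|u\|^2 + \|\dot H_V u\|^2\big), \qquad 0 < \epsilon < 1.
	\]
	Restriction to $B_3 \setminus B_\epsilon$ is compact for each $\epsilon$, so the theorem follows.
\end{proof}

\subsection{Construction of the potential}
Fix $0 < \alpha \leq \frac12$. We use the variable $t = -\log r$. Given a smooth function $u > 0$ on $\RR$, set
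\begin{equation}
	\label{eq:6}
	\sigma = \frac{u'}{u}, \qquad q = \frac{u''}{u} = \sigma' + \sigma^2, \qquad V(x) = \frac{q(t) - \nu_0^2}{r^2}.
\end{equation}
\begin{lemma}
	\label{lem:3}
	There are a smooth function $u > 0$ and points $1 \leq t_1 < t_2 < \cdots$ tending to infinity such that $q = \nu_0^2$ on $(-\infty,0]$, $-\alpha \leq q \leq \max\{1,\nu_0^2\}$ on $\RR$, and
	\begin{equation}
		\label{eq:7}
		h_n := \int_{t_n}^{t_{n+1}} u^{-2} \ud t = \int_{t_n}^{t_{n+1}} u^2e^{-2t} \ud t \asymp \frac1n.
	\end{equation}
\end{lemma}
\begin{proof}
	If $\sigma = \tanh\vartheta$, then $q = (1-\sigma^2)\vartheta' + \sigma^2$. Hence $-\alpha \leq \vartheta' \leq 1$ implies $-\alpha \leq q \leq 1$.

	Put $\sigma = \nu_0$ for $t \leq 0$. Next let $\sigma$ decrease smoothly to $-\frac12$, with $\sigma' \geq -\alpha$, and stay constant for a while. Then continue with $\sigma = \tanh\vartheta$ and $0 \leq \vartheta' \leq 1$, so that $\vartheta(t) = t - t_1$ near some point $t_1$. The bounds on $q$ hold on $(-\infty,t_1]$, and $t_1$ may be as large as we wish. We normalize $u$ by $u(t_1) = 1$.

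	Fix a smooth $\Theta$ with $0 \leq \Theta' \leq 1$, $\Theta(s) = s$ for $s \leq -1$, and $\Theta(s) = 0$ for $s \geq \frac12$. For $L \geq 2$ set $\Theta_L(s) = L + \Theta(s-L)$. Then $\Theta_L(s) \geq s-1$ on $[0,L+1]$. Suppose that $u$ is defined up to $t_n \geq t_1 + n - 1$, and that $u(t_n)^2 = n$. On the next cell $[t_n,t_{n+1}]$ we let $\vartheta$ consist of five consecutive pieces, each written in its own variable $s$:
	\begin{align*}
		&\Theta_L(s), && 0 \leq s \leq L+1,\\
		&L, && 0 \leq s \leq \log(1+1/n)/(2\tanh L),\\
		&\Theta_L(L+1-\alpha s), && 0 \leq s \leq (L+1)/\alpha,\\
		&{-\Theta_L(\alpha s)}, && 0 \leq s \leq (L+1)/\alpha,\\
		&{-\Theta_L(L+1-s)}, && 0 \leq s \leq L+1.
	\end{align*}
	The pieces join smoothly and $-\alpha \leq \vartheta' \leq 1$. In the integral of $\tanh\vartheta$ over the cell, the first piece cancels the fifth, and the third cancels the fourth. Therefore $u(t_{n+1})^2 = n+1$. It remains to choose $L$.

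	Denote the two integrals in \eqref{eq:7} by $\mathsf{x}(L)$ and $\mathsf{m}(L)$. Both are continuous in $L$. The constants below depend only on $\alpha$. Since $|\sigma| \leq 1$, on the cell we have $u(t)^2 \leq ne^{2(t-t_n)}$. Thus
	\[
		\mathsf{x}(L) \geq \frac{1}{3n}, \qquad \mathsf{m}(2) \leq Cne^{-2t_n}.
	\]
	If $t_1$ is large enough, it follows that $\mathsf{m}(2) < \mathsf{x}(2)$ for every $n$.

	Next, $\int_0^s \tanh\Theta_L \geq s - C$ for $0 \leq s \leq L+1$. Hence $u^2 \geq ne^{2(t-t_n)}/C$ on the first piece, and $u^2 \geq ne^{2(t_{n+1}-t)}/C$ on the fifth. Between them $u$ first increases and then decreases, so there $u^2 \geq ne^{2L}/C$. Consequently,
	\[
		\mathsf{x}(L) \leq \frac Cn, \qquad \mathsf{m}(L) \geq \frac{ne^{-2t_n}L}{C}.
	\]
	So $\mathsf{m}(L) > \mathsf{x}(L)$ for large $L$, and we choose $L$ for which the two are equal.
\end{proof}

\subsection{Transfer matrices}
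Let $u$ be as in Lemma \ref{lem:3}, and let $V$ be given by \eqref{eq:6}. By \eqref{eq:4}, the radial function $f = r^{-\nu_0}u(t)y(t)$ solves $(-\Delta+V)f = zf$ if and only if
\begin{equation}
	\label{eq:8}
	\mathbf{y}' = \begin{pmatrix} 0 & u^{-2} \\ -zu^2e^{-2t} & 0 \end{pmatrix}\mathbf{y},
	\qquad\text{where}\quad \mathbf{y} = \begin{pmatrix} y \\ u^2y' \end{pmatrix}.
\end{equation}
Put $M(t) = \int_{t_1}^t u(s)^2e^{-2s} \ud s$. Then $\int |f|^2 r^{d-1} \ud r = \int |y|^2 \ud M$ over corresponding intervals, and $M(t) \to \infty$ by \eqref{eq:7}.
\begin{lemma}
	\label{lem:4}
	Let $\lambda_0 > 0$. There is $c_1 > 0$ such that if $|z-\lambda_0| \leq \lambda_0/2$ and $0 < \Im z < c_1$, then each solution of \eqref{eq:8} with $|\mathbf{y}(t_1)| = 1$ satisfies
	\[
		\int_{t_1}^\infty |y|^2 \ud M \geq \frac{c_1}{\Im z}.
	\]
\end{lemma}
\begin{proof}
	All estimates are uniform in $z$. Let $\epsilon = \Im z$ and $G = \left(\begin{smallmatrix} 0 & 1 \\ -z & 0\end{smallmatrix}\right)$. By \eqref{eq:7}, the coefficient matrix in \eqref{eq:8} has integral $h_nG$ over $[t_n,t_{n+1}]$, and its norm has integral $O(h_n)$. Hence $\mathbf{y}(t) = (\Id + O(h_n))\mathbf{y}(t_n)$ on this cell, and
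	\begin{equation}
		\label{eq:9}
		\mathbf{y}(t_{n+1}) = \big(e^{h_nG} + O(h_n^2)\big)\mathbf{y}(t_n).
	\end{equation}
	In the basis $(1,\pm i\sqrt z)^t$, the matrix $e^{hG}$ is diagonal with entries $e^{\pm ih\sqrt z}$. Since $|\Im\sqrt z| \leq C\epsilon$ and $\sum h_n^2 < \infty$, we deduce from \eqref{eq:9} that
	\begin{equation}
		\label{eq:10}
		|\mathbf{y}(t_m)| \geq 1/C \qquad\text{whenever } M(t_m) \leq 1/\epsilon.
	\end{equation}
	Here the finitely many initial cells are handled by continuity.

	Consider the interval $I_m$ on which $s = M(t) - M(t_m)$ lies in $[0,1]$. As $\sum_{n \geq m} h_n^2 = O(1/m)$, on this interval \eqref{eq:9} gives $\mathbf{y}(t) = (e^{sG} + O(1/m))\mathbf{y}(t_m)$. The functions $e^{\pm is\sqrt z}$ are linearly independent in $L^2(0,1)$, uniformly in $z$. Hence there is $m_0$ such that
	\[
		\int_{I_m} |y|^2 \ud M \geq |\mathbf{y}(t_m)|^2/C, \qquad m \geq m_0.
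	\]
	For small $\epsilon$ there are at least $1/(C\epsilon)$ disjoint intervals $I_m$ with $m \geq m_0$ and $M(t_m) \leq 1/\epsilon$. Now we apply \eqref{eq:10}.
\end{proof}

\begin{theorem}
	\label{thm:2}
	The potential $V$ is admissible, central and smooth on $\RR^d_*$, and
	\begin{equation}
		\label{eq:11}
		-\nu_0^2 - \alpha \leq r^2V \leq \max\{1-\nu_0^2, 0\}.
	\end{equation}
	The operator $\dot H_V$ is non-negative and essentially self-adjoint, and its closure $H$ is absorbing.
\end{theorem}
\begin{proof}
	The first assertion is contained in Lemma \ref{lem:3}. The function $f_0 = r^{-\nu_0}u$ is a positive solution at energy zero. Therefore $\langle\dot H_V(f_0\varphi), f_0\varphi\rangle = \int f_0^2|\nabla\varphi|^2 \geq 0$ for $\varphi \in C_c^\infty(\RR^d_*)$.

	In the $\ell$th partial wave we get the Schr\"odinger operator on $(0,\infty)$ with potential $(q + \ell(\ell+d-2) - \frac14)r^{-2}$. It is in the limit point case at infinity. The same is true at zero: for $\ell = 0$ because $f_0 \notin L^2(B_1)$, and for $\ell \geq 1$ because the potential is at least $\frac34r^{-2}$ (see \cite[Theorem X.10]{RS2}). Hence $\dot H_V$ is essentially self-adjoint.

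	Let $f_1(z)$ and $f_2(z)$ be the radial solutions with $\mathbf{y}(t_1) = (1,0)^t$ and $(0,1)^t$. Take $\chi \in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and set $F_j(z) = -[\Delta,\chi]f_j(z)$. These are entire functions with values in $\calH$. If $\Im z > 0$, then by Weyl's theorem some $f = a_1f_1 + a_2f_2$ with $|a_1|^2 + |a_2|^2 = 1$ belongs to $L^2(B_1)$. Since $H = \dot H_V^*$, we have
	\[
		\chi f = (H-z)^{-1}\big(a_1F_1(z) + a_2F_2(z)\big).
	\]
	Thus Lemma \ref{lem:4} implies \eqref{eq:2}, and Proposition \ref{prop:1} completes the proof.
\end{proof}
For $d = 3$, \eqref{eq:11} gives $|V| \leq \frac34r^{-2}$. For $d \geq 4$ it gives $-(\nu_0^2+\alpha)r^{-2} \leq V \leq 0$, where $\alpha$ is arbitrarily small. Together with Theorem \ref{thm:1}, this proves Theorem \ref{thm:A}.

\section{Completeness for almost every coupling constant}
\label{sec:4}
We treat both parts of Theorem \ref{thm:B} together. In case (i) let $P = \Id$, and assume, as we may, that $p \geq 2$. In case (ii) let $P$ be the projection onto the spherical harmonics of a fixed degree $\ell$. Put $\calD = PC_c^\infty(B_4\setminus\{0\})$, and let $\calK$ be its completion in the norm $\|u\|_\calK = \|\nabla u\|$. The embedding $\iota : \calK \to L^2(B_4)$ is compact.

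The operator $u \mapsto \iota^*(Vu)$, defined on $\calD$, is symmetric in $\calK$ and commutes with complex conjugation. Let $T$ be one of its self-adjoint extensions. Then
\begin{equation}
	\label{eq:12}
	\iota^*(-\Delta + gV)u = u + gTu, \qquad u \in \calD.
\end{equation}
\begin{lemma}
	\label{lem:5}
	For each compact interval $K \subset \RR\setminus\{0\}$ the operator $\iota\,\ind_K(T)$ is Hilbert--Schmidt.
\end{lemma}
\begin{proof}
	It is enough to find $\kappa \in L^1(B_4)$ such that each $u \in \ind_K(T)\calK$ is continuous in $B_4 \setminus \{0\}$ and satisfies
	\begin{equation}
		\label{eq:13}
		|u(x)|^2 \leq \kappa(x)\|u\|_\calK^2.
	\end{equation}
	Indeed, then $\sum_n |e_n(x)|^2 \leq \kappa(x)$ for any orthonormal basis $(e_n)$ of $\ind_K(T)\calK$.

	In case (ii), $u$ is a sum of boundedly many terms $f(r)Y(x/r)$ with orthonormal $Y$. By the Cauchy--Schwarz inequality, $|f(r)|^2 \leq Cr^{2-d}\int_r^4|f'(s)|^2s^{d-1} \ud s$. So \eqref{eq:13} holds with $\kappa = Cr^{2-d}$.

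	In case (i), set $u_j = T^{-j}u$ for $0 \leq j \leq d$, the inverse being taken in $\ind_K(T)\calK$. Then $\|u_j\|_\calK \leq C\|u\|_\calK$. For $v \in \calD$ we have $\langle u_j, v\rangle_\calK = \langle u_{j+1}, Tv\rangle_\calK$, which means that
	\[
		-\Delta u_j = Vu_{j+1} \qquad\text{in } B_4\setminus\{0\}.
	\]
	Let $0 < |x| \leq 2$ and $\rho = (|x|/2)^{p/2}$, so that $\rho \leq |x|/2$. On the ball $B = B(x,\rho)$ we have $\rho^2|V| \leq C$. Rescale $B$ to the unit ball. Interior estimates bound $u_j$ in $L^{s'}$ on a smaller ball by the $L^2$-norm of $u_j$ and the $L^s$-norm of $u_{j+1}$, provided that $0 \leq 1/s - 1/s' \leq 1/d$. After $d$ steps we find that $u$ is continuous near $x$, and
	\[
		|u(x)|^2 \leq C\rho^{-d}\sum_{j=0}^d\|u_j\|_{L^2(B)}^2 \leq C\rho^{2-d}\|u\|_\calK^2.
	\]
	The last step uses the inequalities of H\"older and Sobolev. In $1 < |x| < 4$ the function $u$ is harmonic, and it vanishes for $|x| = 4$. So the bound for $|x| = 2$ extends to $2 \leq |x| < 4$. We have proved \eqref{eq:13} with $\kappa = Cr^{-p(d-2)/2}$, which is integrable because $p < 2d/(d-2)$.
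\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
	We use the following theorem (see \cite{BE} and \cite[Section 6.1]{Y2}). If $T$ is self-adjoint and $Q$ is Hilbert--Schmidt, then for almost every $\mu \in \RR$ the operators $Q(T-\mu-i\epsilon)^{-1}Q^*$ converge in the Hilbert--Schmidt norm as $\epsilon \downarrow 0$. We take $Q = \iota\,\ind_K(T)$. For $\mu$ in the interior of $K$, the operators $\ind_{\RR\setminus K}(T)(T-\mu-i\epsilon)^{-1}$ converge in norm. Therefore, for almost every $\mu$ the norm limit
	\[
		R_\mu = \lim_{\epsilon\downarrow0}\iota(T-\mu-i\epsilon)^{-1}\iota^*
	\]
	exists and is compact. We also discard $\mu = 0$ and the countably many eigenvalues of $T$. Put $g = -1/\mu$. For $u \in \calD$, \eqref{eq:12} gives
	\begin{equation}
		\label{eq:14}
		R_\mu(-\Delta+gV)u = g\lim_{\epsilon\downarrow0}\iota(T-\mu-i\epsilon)^{-1}(T-\mu)u = gu.
	\end{equation}
	Let $\chi \in C_c^\infty(B_4)$ be radial and equal to $1$ on $B_3$. Multiplication by $\chi$ maps $PC_c^\infty(\RR^d_*)$ into $\calD$, and it is bounded in the graph norm of $\dot H_{gV}$. By \eqref{eq:14}, the space $PC_c^\infty(\RR^d_*)$ is therefore locally compact for almost every $g$.

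	Let $H$ be a realization as in the theorem. It commutes with $P$, and the graph closure of $PC_c^\infty(\RR^d_*)$ has finite codimension in $P\Dom(H)$. In case (i) this is assumed. In case (ii) it holds because we deal with finitely many ordinary differential operators of order two. Thus Lemma \ref{lem:1} applies. In case (ii) it remains to take the union of the exceptional sets over all $\ell$.
\end{proof}

\section{Absorption for every positive coupling constant}
\label{sec:5}
In this section we prove Theorem \ref{thm:C}. Given $p > 2d/(d-2)$, fix $0 < \delta < \frac14$ so small that
\begin{equation}
	\label{eq:15}
	a := \frac{d-2-3\delta}{2} \qquad\text{satisfies}\qquad p_0 := \frac{2+2a+8\delta}{a} \leq p.
\end{equation}
Fix also $b \in C_c^\infty(-2,2)$ with $0 \leq b \leq 1$ and $b = 1$ near $[-1,1]$. We use the cylindrical coordinates
\[
	x = (\varrho\cos\theta, \varrho\sin\theta, x_3, \ldots, x_d), \qquad X = (\varrho, x_3, \ldots, x_d) \in \RR^{d-1},
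\]
in which $\mathrm{d}x = \varrho \ud X \ud\theta$ and $\Delta = \Delta_X + \varrho^{-1}\partial_\varrho + \varrho^{-2}\partial_\theta^2$. Along the tube constructed below, the angle $\theta$ runs over a half-line. We put $L = \theta^{1/(d-1)}$.

\subsection{The coiled tube}
For $j \geq 1$ consider the lattice cube
\[
	\ZZ^{d-1} \cap \big([2^j, 2^{j+1}) \times [0,2^j)^{d-2}\big).
\]
Fix a nearest-neighbor path in $\ZZ^{d-2} \cap [0,2^j)^{d-2}$ which starts at $0$ and visits each point once. Follow it alternately forward and backward in the consecutive slices of the cube. The number of slices is even, so we end at $(2^{j+1}-1,0,\ldots,0)$, next to the starting point of the following cube. We obtain a self-avoiding nearest-neighbor path $(\mathbf{m}_n : n \geq 1)$ such that $|\mathbf{m}_n|$ and the first coordinate of $\mathbf{m}_n$ are both comparable to $n^{1/(d-1)}$.

Let $\zeta : [0,2\pi] \to [0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $2\pi$. For $2\pi n \leq \theta \leq 2\pi(n+1)$ set
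\[
	\mathbf{m}(\theta) = \mathbf{m}_n + \zeta(\theta - 2\pi n)(\mathbf{m}_{n+1} - \mathbf{m}_n).
\]
If $\theta - \theta'$ is a non-zero multiple of $2\pi$, then
\begin{equation}
	\label{eq:16}
	|\mathbf{m}(\theta) - \mathbf{m}(\theta')| \geq \tfrac12.
\end{equation}
Indeed, non-consecutive edges of the path are at distance at least $1$, while for consecutive edges the left-hand side is at least $\max\{\zeta, 1-\zeta\}$.

Let $\Psi(m) = |m|^{-1-a}m$ and $\xi(\theta) = \Psi(\mathbf{m}(\theta))$. Then
\begin{equation}
	\label{eq:17}
	\xi_1 \asymp |\xi| \asymp L^{-a}, \qquad |\partial_\theta^j\xi| \leq C_jL^{-1-a}, \quad j \geq 1.
\end{equation}
With a small constant $c_0 > 0$ and a large $\theta_0$ we define
\[
	w = c_0L^{-1-a}, \qquad \calT_s = \big\{(\theta,X) : \theta > \theta_0,\ |X - \xi(\theta)| < sw(\theta)\big\}.
\]
The derivative of $\Psi^{-1}$ at $X$ is $O(|X|^{-1-1/a})$. Hence, if $c_0$ is small enough, on $\calT_2$ we have $\varrho \geq \xi_1/2$ and $|\Psi^{-1}(X) - \mathbf{m}(\theta)| \leq \frac15$. By \eqref{eq:16}, the map $(\theta,X) \mapsto x$ is injective on $\calT_2$. We identify $\calT_2$ with its image, which lies in $B_{1/2}$ if $\theta_0$ is large. On $\calT_2$ we have $|x| \asymp \varrho \asymp L^{-a}$, that is
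\[
	\Lambda := |x|^{-1/a} \asymp L.
\]
The function $\beta = b(|X-\xi|/w)(1 - b(\theta/\theta_0))$, extended by zero, is smooth on $\RR^d_*$. We set
\begin{equation}
	\label{eq:18}
	V = \beta\,\big(h^{-4}|X-\xi|^2 - k^2\big) + (1-\beta)\,b(2|x|)\,|x|^{-p_0},
	\qquad h = L^{-1-a-2\delta}, \quad k = L^{1+a+3\delta}.
\end{equation}
Notice that $h^{-4}w^2 = c_0^2L^{2+2a+8\delta}$ and $|x|^{-p_0} = \Lambda^{2+2a+8\delta}$. Thus $V$ is admissible and smooth on $\RR^d_*$, and $|V| \leq C|x|^{-p}$. Moreover, near the origin
\begin{equation}
	\label{eq:19}
	V \geq -C\Lambda^{2+2a+6\delta} \quad\text{everywhere}, \qquad V \geq C^{-1}\Lambda^{2+2a+8\delta} \quad\text{outside } \calT_{1/2}.
\end{equation}
From now on $g > 0$ is fixed, and the constants may depend on it.

\subsection{Essential self-adjointness}
\begin{proposition}
	\label{prop:3}
	The operator $\dot H_{gV}$ is essentially self-adjoint.
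\end{proposition}
\begin{proof}
	Let $\dot H_{gV}^*u = iu$. We have to show that $u = 0$. For real $\eta \in C_c^\infty(\RR^d_*)$,
	\begin{equation}
		\label{eq:20}
		\int|\nabla(\eta u)|^2 + g\int V\eta^2|u|^2 = \int|\nabla\eta|^2|u|^2.
	\end{equation}
	For $x$ near the origin let $B^x$ be the ball with center $x$ and radius $c_2\Lambda(x)^{-1-a}$, and let $2B^x$ be the concentric ball of double radius. By \eqref{eq:19} and \eqref{eq:20},
	\[
		\|\nabla u\|_{L^2(B^x)} \leq C\Lambda(x)^{1+a+3\delta}\|u\|_{L^2(2B^x)}.
	\]
	If a point of $\calT_{1/2}$ is moved by at most $w/4$, then $X$ changes by at most $w/4$ and $\theta$ by $O(1/L)$. Hence $\xi$ and $w$ change by $o(w)$, and the point stays in $\calT_1$. So for small $c_2$ the ball $2B^x$ misses $\calT_{1/2}$ whenever $x \notin \calT_1$. In that case we apply \eqref{eq:20} to a chain of cut-off functions between $B^x$ and $2B^x$. By \eqref{eq:19}, each step gains a factor $C\Lambda^{-8\delta}$. Thus for every $n$,
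	\[
		\|u\|_{L^2(B^x)} \leq C_n\Lambda(x)^{-n}\|u\|_{L^2(2B^x)}, \qquad x \notin \calT_1.
	\]
	Summing over coverings for which the doubled balls have bounded overlap, we obtain
	\begin{equation}
		\label{eq:21}
		\Lambda^{-1-a-3\delta}\,\nabla u \in L^2(B_1), \qquad \Lambda^nu \in L^2(B_1\setminus\calT_1) \quad\text{for all } n.
	\end{equation}

	Consider $\tau = \beta\log\theta + (1-\beta)b(2|x|)\log(1/|x|)$. It is smooth on $\RR^d_*$, vanishes outside $B_1$, and tends to infinity at the origin. Its gradient is bounded by a power of $\Lambda$. On $\calT_1$ near the origin, \eqref{eq:15} gives
	\[
		|\nabla\tau| = (\theta\varrho)^{-1} \asymp L^{a-(d-1)} \asymp \Lambda^{-1-a-3\delta}.
	\]
	Hence $|\nabla\tau||u||\nabla u|$ is integrable, by \eqref{eq:21}. Multiplying the equation by $b(\tau/n)\bar u$ and taking imaginary parts, we get
	\[
		\int b(\tau/n)|u|^2 \leq \frac Cn\int|\nabla\tau||u||\nabla u|.
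	\]
	Letting $n \to \infty$, we conclude that $u = 0$.
\end{proof}

\subsection{Approximate solutions}
We now construct waves running along the tube. The expansion is of the adiabatic type familiar from the theory of thin waveguides (see, e.g. \cite{WT}). Introduce
\[
	y = \frac{X-\xi}{h}, \qquad \varkappa = \frac{\xi_1}{h}, \qquad \gamma = \frac{\varrho}{\xi_1} = 1 + \frac{y_1}{\varkappa}.
\]
In the coordinates $(\theta,y)$, the derivative in $\theta$ at fixed $X$ becomes $D = \partial_\theta - h^{-1}(\xi' + h'y)\cdot\nabla_y$. Set
\[
	\calA = -\Delta_y + g|y|^2 - (d-1)\sqrt g, \qquad \omega_0 = \big(gL^{2\delta} - (d-1)\sqrt g\big)^{1/2}.
\]
We work on a half-line $\theta \geq \theta_1 \geq 2\theta_0$ on which $\omega_0 \geq 1$. The kernel of $\calA$ is spanned by a Gaussian $\phi_0$, which we normalize in $L^2(\RR^{d-1})$. On this part of $\calT_1$ we have $V = h^{-2}(|y|^2 - L^{2\delta})$, thus
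\[
	h^2\gamma^2(-\Delta + gV - z) = \gamma^2(\calA - \omega_0^2 - zh^2) - \gamma\varkappa^{-1}\partial_{y_1} - \varkappa^{-2}D^2.
\]
Given functions $\omega(\theta)$ and $A(\theta,y)$, put $\Phi = \int_{\theta_1}^\theta\varkappa\omega$. Then
\begin{equation}
	\label{eq:22}
	(-\Delta + gV - z)(e^{i\Phi}A) = h^{-2}\gamma^{-2}e^{i\Phi}\calE(\omega,A),
\end{equation}
where
\begin{align*}
	\calE(\omega,A) &= \calA A + (\omega^2 - \omega_0^2)A + \calR_0A + \calR_1(\omega)A,\\
	\calR_0 &= (\gamma^2-1)(\calA - \omega_0^2) - zh^2\gamma^2 - \gamma\varkappa^{-1}\partial_{y_1} - \varkappa^{-2}D^2,\\
	\calR_1(\omega) &= -i\varkappa^{-2}\big(2\varkappa\omega D + (\varkappa\omega)'\big).
\end{align*}

Let $\calS^\mu$ be the space of polynomials in $z$ whose coefficients are smooth functions of $\theta$, which are $O(L^\mu)$ together with each derivative. Let $\calP^\mu$ be the space of finite sums of products of an element of $\calS^\mu$, a polynomial in $y$, and $\phi_0(y)$. By \eqref{eq:17},
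\[
	\varkappa^{\pm1} \in \calS^{\pm(1+2\delta)}, \qquad \omega_0^{\pm1} \in \calS^{\pm\delta}, \qquad D\calP^\mu \subset \calP^{\mu+2\delta}.
\]
Consequently,
\begin{equation}
	\label{eq:23}
	\calR_0\calP^\mu \subset \calP^{\mu-1}, \qquad\text{and}\qquad \calR_1(\omega)\calP^\mu \subset \calP^{\mu+\mu'-1} \quad\text{for } \omega \in \calS^{\mu'}.
\end{equation}

\begin{claim}
	\label{clm:1}
	For each $j \geq 1$ there are $\omega \in \omega_0 + \calS^{-1/2-\delta}$ and $A \in \phi_0 + \calP^{-1/2}$ such that $\calE(\omega,A) \in \calP^{-j/2}$.
\end{claim}
\begin{proof}
	For $j = 1$ we take $(\omega_0,\phi_0)$ and use \eqref{eq:23}. Suppose that $(\omega,A)$ works for $j$. Write $\calE(\omega,A) = \mathsf{e}\phi_0 + \calE^\perp$, where $\mathsf{e} \in \calS^{-j/2}$, and $\calE^\perp \in \calP^{-j/2}$ is a finite combination of eigenfunctions of $\calA$ with non-zero eigenvalues. Set
	\[
		\tilde\omega = \omega - \frac{\mathsf{e}}{2\omega_0}, \qquad \tilde A = A - \calA^{-1}\calE^\perp.
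	\]
	Then $\tilde\omega - \omega \in \calS^{-j/2-\delta}$ and $\tilde A - A \in \calP^{-j/2}$. Since $\calR_1(\omega)$ is linear in $\omega$,
	\[
		\calE(\tilde\omega,\tilde A) = \big(\mathsf{e}\phi_0 + (\tilde\omega^2-\omega^2)\tilde A\big)
		+ \big(\omega^2 - \omega_0^2 + \calR_0 + \calR_1(\omega)\big)(\tilde A - A) + \calR_1(\tilde\omega-\omega)\tilde A.
	\]
	We have $\tilde\omega^2 - \omega^2 \in -\mathsf{e} + \calS^{-(j+1)/2}$ and $\omega^2 - \omega_0^2 \in \calS^{-1/2}$. Together with \eqref{eq:23}, this shows that each of the three terms belongs to $\calP^{-(j+1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
	By Proposition \ref{prop:3}, the closure $H$ of $\dot H_{gV}$ is self-adjoint. We verify the hypothesis of Proposition \ref{prop:1}. Fix $\lambda_0 > 0$. All estimates below are uniform for $|z-\lambda_0| \leq 1$. Take $\omega$ and $A$ from Claim \ref{clm:1} with a large $j$, and for $\theta > \theta_1$ set
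	\[
		v_z = b(2|X-\xi|/w)\,e^{i\Phi}A, \qquad f_z = (-\Delta + gV - z)v_z.
	\]
	The mass and the flux in a cross-section of the tube are
	\[
		N(\theta) = \int|v_z|^2\varrho \ud X, \qquad \calF(\theta) = \Im\int\overline{v_z}\,Dv_z\,\varrho^{-1} \ud X.
	\]
	The cut-off equals $1$ for $|y| \leq \frac12c_0L^{2\delta}$. Since $A$ has Gaussian decay, the relative errors caused by the cut-off are smaller than any power of $\theta^{-1}$. Hence, as $\theta \to \infty$,
	\[
		N = |e^{i\Phi}|^2h^{d-1}\xi_1\,(1+o(1)), \qquad \calF = |e^{i\Phi}|^2h^{d-1}\xi_1^{-1}\varkappa\omega_0\,(1+o(1)).
	\]
	By \eqref{eq:15}, $\xi_1^2/(\varkappa\omega_0) \asymp L^{-1-2a-3\delta} = \theta^{-1}$. In view of \eqref{eq:22}, we can therefore choose $j$, and then $\theta_2$, so that
	\begin{equation}
		\label{eq:24}
		\calF > 0, \qquad N \asymp \frac{\calF}{\theta}, \qquad \int|f_z|^2\varrho \ud X \leq \theta^{-4}N \qquad\text{for } \theta \geq \theta_2.
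	\end{equation}
	Multiply $f_z$ by $\overline{v_z}\varrho$, integrate in $X$, and take the imaginary part. This gives
	\[
		\calF' = -(\Im z)N - \Im\int\overline{v_z}f_z\varrho \ud X.
	\]
	By \eqref{eq:24}, it follows that $(\log\calF)' = -(\Im z)N/\calF + O(\theta^{-3})$. Since $\calF(\theta_2) \asymp 1$, there is $C_1 \geq 1$ such that $\calF(\theta) \leq C_1\theta^{C_1|\Im z|}$ for $\theta \geq \theta_2$, and
	\begin{equation}
		\label{eq:25}
		C_1^{-1}\theta^{-C_1\Im z} \leq \calF(\theta) \leq C_1\theta^{-(\Im z)/C_1} \qquad\text{if } \Im z > 0.
	\end{equation}

	Let $u_z = (1 - b(\theta/\theta_2))v_z$, extended by zero to a smooth function on $\RR^d_*$, and let $F(z) = (-\Delta+gV-z)u_z$. In the disc $|z-\lambda_0| < 1/C_1$ the function $N$ is bounded. So by \eqref{eq:24}, $F(z)$ is bounded in $\calH$ there. Being holomorphic in $z$ at each point $x$, it is a holomorphic $\calH$-valued function.

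	If $\Im z > 0$, then \eqref{eq:24} and \eqref{eq:25} show that $u_z \in \calH$. Hence $u_z \in \Dom(\dot H_{gV}^*) = \Dom(H)$ and $u_z = (H-z)^{-1}F(z)$. Finally, $u_z$ is supported in $B_1$, and
	\[
		\|u_z\|^2 \geq \frac1C\int_{2\theta_2}^\infty\theta^{-1-C_1\Im z} \ud\theta \geq \frac{1}{C'\,\Im z}.
	\]
	Thus \eqref{eq:2} holds with $F_1 = F$ and $F_2 = 0$, and $H$ is absorbing.
\end{proof}

\end{document}
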